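\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1.4in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SZK}{\mathsf{SZK}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\MIP}{\mathsf{MIP1}}
\newcommand{\PCP}{\mathsf{PCP}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{One-Bit Provers for $\AM$ without the PCP Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Austrin, H{\aa}stad and Pass ({\em ITCS'13}) showed that, for all $k\ge 2$ and $\epsilon>0$, every language in $\AM$ has a $k$-prover game with one-bit answers, completeness $1-\epsilon$ and soundness error $2/2^k+\epsilon$. Their proof rests on H{\aa}stad's 3-bit $\PCP$, and through it on the $\PCP$ Theorem, parallel repetition and the long code. We prove the same theorem from scratch. Our verifier encodes the claim as a system of quadratic equations and asks the provers to evaluate noisy copies of a random polynomial at a solution. The analysis has three short steps: a rank computation, a conditioning argument, and one use of Parseval's identity.
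\end{abstract}

\section{Introduction}

We give an elementary simulation of Arthur--Merlin games by multi-prover games \cite{BGKW88} in which every answer is \emph{one} bit long. Write $\MIP[k,c,s]$ for the languages that have such a game with $k$ provers, completeness $c$ and soundness error $s$. Both $k$ and the error parameter $\epsilon$ are constants in what follows.

Goldreich, Vadhan and Wigderson \cite{GVW02} related games with a single one-bit prover to $\SZK$. Austrin, H{\aa}stad and Pass \cite{AHP13} showed that $k$ provers with almost perfect completeness stay within $\SZK$ as long as the soundness error is noticeably below $2/2^k$. Their main theorem says that all of $\AM$ is reached immediately above this value.

\begin{theorem}[Main Theorem of \cite{AHP13}]\label{thm:main}
For all $k\ge2$ and $\epsilon>0$,
$$\AM\subseteq\MIP[k,\,1-\epsilon,\,2/2^k+\epsilon].$$
\end{theorem}

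Our contribution is a proof of Theorem~\ref{thm:main} that uses no $\PCP$, no hardness of approximation result and no code construction. From complexity theory it needs only the simulation of machines by circuits and error reduction for $\AM$.

The idea is as follows. To check that quadratic polynomials $q_1,\dots,q_m$ over $\F_2$ have a common zero, consider
$$Q=\ell\ell'+r_1q_1+\dots+r_mq_m,$$
where $\ell,\ell'$ are random affine polynomials and the $r_i$ are random bits. At a common zero, $Q$ takes the value $1$ with probability $1/4$. If there is no common zero, then \emph{every} linear functional that maps $1$ to $1$ maps $Q$ to $1$ with probability at least $3/8$. Multiplying $t$ copies of $Q$ turns these numbers into $(1/4)^t$ and $(3/8)^t$. Since $1/4<1/3<3/8$, a random combination of $3^t$ such products almost always vanishes at a common zero, while in the absence of one it is almost unbiased under every such functional. The verifier adds this noise to her questions. It barely affects honest provers, and it makes the answers of cheating provers no better than independent guesses.

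\subsection{Related work}

The proof in \cite{AHP13} has two layers. The first is H{\aa}stad's theorem on linear equations modulo $2$ \cite{Has01}, which depends on the $\PCP$ Theorem \cite{AS98,ALMSS98} and on parallel repetition \cite{Raz98}. The second is a game in which linear equations are hidden behind a common random mask; for two provers this game appears earlier in work of Cleve, Gavinsky and Jain \cite{CGJ07}. Nearly all of the difficulty is in the first layer, which we remove. We keep and reprove the second. In particular, forwarding Arthur's coins, masking the questions, and bounding the second moment of a prover's bias given the mask are all ideas from \cite{AHP13}. In our version the provers play identical roles, and one calculation handles every $k$.

Later work offers another way around H{\aa}stad's theorem. Bitansky, Harsha, Ishai, Rothblum and Wu \cite{BHIRW24}, and Bhattiprolu, Guruswami and Ren \cite{BGR25} (building on Bhattiprolu and Lee \cite{BL24}), prove without the $\PCP$ Theorem that the nearest codeword problem is hard to approximate. Summing random equations of a hard instance gives a system suitable for the second layer. We have not seen this combination written down, but going through \cite{BGR25} is the shortest route to Theorem~\ref{thm:main} that we can assemble from the literature, and that paper is the closest to ours. Its reduction uses homogeneous quadratic equations with a distinguished coordinate, a balanced code, a subcode of the tensor square of that code, a weight bound for words of rank at least two, the distance of tensor powers, and a passage from minimum distance to nearest codeword.

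We owe to this line of work the source of our gap, namely the factor $3/2$ between rank one and higher rank, which goes back to Austrin and Khot \cite{AK14}. Our products are also the counterpart of its tensor powers. We avoid the codes and the intermediate problems for two reasons. First, a verifier only has to sample an equation, and need not list them all. Second, we put the $q_i$ \emph{inside} the random polynomial $Q$ instead of imposing them as constraints. The basic gap then holds for all functionals with $\lambda(1)=1$, with no side conditions to maintain, and amplifying it is a matter of conditioning.

Several other ingredients are borrowed. Linearized quadratic equations, their random combinations, and the product of two random linear forms all occur in the Hadamard-based $\PCP$ of \cite{ALMSS98}. Tables indexed by low-degree polynomials are the short code of Barak et al.\ \cite{BGHMRS15}, and products of random polynomials serve as noise for such tables in work of Dinur and Guruswami \cite{DG15} and of Khot and Saket \cite{KS14}. Guruswami, Ren and Tang \cite{GRT26} obtain large rank gaps from the moment matrices of functionals on polynomials; for us rank two is enough. Separating two probabilities by an OR of ANDs is a classical device, used for instance by Valiant \cite{Val84}. None of these works is needed to check the proofs below.

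\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and recalls standard facts. We construct the noise in Section~\ref{sec:noise}, and use it in Section~\ref{sec:am} to prove Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} comments on the limits of the method.

\section{Preliminaries}\label{sec:prelim}

\subsection{One-Bit Proof Systems}

\begin{definition}
A language $L$ is in $\MIP[k,c,s]$ if there is a probabilistic polynomial-time verifier of the following kind. On input $z$ she sends one question to each of $k$ provers simultaneously, receives one bit from each, and accepts or rejects. Each prover sees only $z$ and his own question. If $z\in L$, some provers make her accept with probability at least $c$. If $z\notin L$, no provers make her accept with probability more than $s$.
\end{definition}

By averaging over any randomness that the provers use or share, we may take them to be deterministic.

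\subsection{Fourier Analysis on Spaces of Polynomials}

Let $V_d$ be the vector space of formal polynomials of degree at most $d$ in $\F_2[x_1,\dots,x_n]$. Its elements are given by their at most $(n+1)^d$ coefficients. A \emph{functional} on $V_d$ is an $\F_2$-linear map $\lambda:V_d\to\F_2$. Evaluation at a point of $\F_2^n$ is an example, and it satisfies $\lambda(1)=1$.

Every function $P:V_d\to\R$ has a unique expansion over the functionals, and the coefficients obey Parseval's identity:
$$P(f)=\sum_\lambda\hat P(\lambda)(-1)^{\lambda(f)},\qquad\quad \E_{f\in V_d}[P(f)^2]=\sum_\lambda\hat P(\lambda)^2 .$$

\subsection{Quadratic Equations}

A \emph{quadratic system} is a list $\Psi=(q_1,\dots,q_m)$ of elements of $V_2$. A \emph{solution} is a point $a\in\F_2^n$ with $q_i(a)=0$ for all $i$.

\begin{fact}\label{fact:am}
Let $L\in\AM$ and $\eta>0$. From an input $z$ and a uniformly random string $\rho$ of polynomial length, one can compute in polynomial time a quadratic system $\Psi_{z,\rho}$ that has a solution with probability at least $1-\eta$ if $z\in L$, and with probability at most $\eta$ if $z\notin L$.
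\end{fact}

\begin{proof}
Take an Arthur--Merlin game for $L$ with error at most $\eta$ \cite{BM88}, and let $\rho$ be Arthur's coins. For fixed $z$ and $\rho$, write Arthur's verdict as a circuit of NAND gates whose input is Merlin's message. Introduce one variable per wire. Include the polynomial $x_h+x_ix_j+1$ for each gate with inputs $x_i,x_j$ and output $x_h$, and the polynomial $x_{\mathrm{out}}+1$ for the output wire. This system has a solution exactly when Merlin has a convincing message.
\end{proof}

\section{Noise from Quadratic Equations}\label{sec:noise}

Fix a quadratic system $\Psi=(q_1,\dots,q_m)$.

\subsection{Warm-up: a small gap}

Choose $\ell,\ell'\in V_1$ and $r_1,\dots,r_m\in\F_2$ uniformly and independently, and let
$$Q=\ell\ell'+\sum_{i=1}^m r_iq_i\ \in V_2 .$$

\begin{lemma}\label{lem:small}
If $a$ is a solution of $\Psi$, then $\Pr[Q(a)=1]=1/4$. If $\Psi$ has no solution, then $\Pr[\lambda(Q)=1]\ge3/8$ for every functional $\lambda$ on $V_2$ with $\lambda(1)=1$.
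\end{lemma}

\begin{proof}
At a solution, $Q(a)=\ell(a)\ell'(a)$ is a product of two independent uniform bits.

Suppose that there is no solution. If $\lambda(q_i)=1$ for some $i$, then $r_i$ makes $\lambda(Q)$ uniform and we are done. So assume that $\lambda(q_i)=0$ for all $i$. Put $x_0=1$ and consider the matrix $B=\big(\lambda(x_ix_j)\big)_{0\le i,j\le n}$, which has $B_{00}=1$.

If $B$ had rank one, then $B_{ij}=B_{i0}B_{0j}$, that is, $\lambda(x_ix_j)=\lambda(x_i)\lambda(x_j)$ for all $i,j$. The products $x_ix_j$ span $V_2$, so $\lambda$ would be evaluation at the point $(\lambda(x_1),\dots,\lambda(x_n))$, and this point would be a solution. Hence $B$ has rank at least two.

Now $\lambda(Q)=\lambda(\ell\ell')=u^{\top}Bv$, where $u,v\in\F_2^{n+1}$ are the coefficient vectors of $\ell,\ell'$. We have $Bv\ne0$ with probability at least $3/4$, and for each such $v$ the bit $u^{\top}Bv$ is uniform.
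\end{proof}

\subsection{Widening the gap}

Fix an integer $t\ge1$, and let $R=Q_1\cdots Q_t$ be a product of $t$ independent copies of $Q$. The \emph{noise} is
$$N=\sum_{i=1}^{3^t}c_iR_i\ \in V_{2t},$$
where the $R_i$ are copies of $R$, the $c_i$ are uniform bits, and all of them are independent. Put $\delta=(8/9)^t$.

\begin{lemma}\label{lem:noise}
If $a$ is a solution of $\Psi$, then $\Pr[N(a)=1]\le\delta$. If $\Psi$ has no solution, then $0\le\E[(-1)^{\lambda(N)}]\le\delta$ for every functional $\lambda$ on $V_{2t}$ with $\lambda(1)=1$.
\end{lemma}

\begin{proof}
At a solution, $\Pr[R(a)=1]=4^{-t}$ by Lemma~\ref{lem:small}, and a union bound gives $\Pr[N(a)=1]\le(3/4)^t\le\delta$.

Suppose that there is no solution. Let $0\le s<t$, and condition on any values of $Q_1,\dots,Q_s$ with $\lambda(Q_1\cdots Q_s)=1$. Then $g\mapsto\lambda(Q_1\cdots Q_s\,g)$ is a functional on $V_2$ that maps $1$ to $1$. By Lemma~\ref{lem:small}, it maps $Q_{s+1}$ to $1$ with probability at least $3/8$. Starting from $\lambda(1)=1$, we obtain by induction
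$$\Pr[\lambda(R)=1]\ge(3/8)^t .$$
Given the $R_i$, the bit $\lambda(N)=\sum_ic_i\lambda(R_i)$ is zero if all $\lambda(R_i)$ vanish, and is uniform otherwise. Therefore
$$\E[(-1)^{\lambda(N)}]=\Pr[\lambda(R)=0]^{3^t}\le\big(1-(3/8)^t\big)^{3^t}\le e^{-(9/8)^t}=e^{-1/\delta}\le\delta,$$
and the left-hand side is nonnegative.
\end{proof}

\section{The Proof System for $\AM$}\label{sec:am}

In view of Fact~\ref{fact:am}, the task is to design a game for quadratic systems.

\begin{theorem}\label{thm:game}
Fix $k\ge2$ and $t\ge1$, and let $\delta=(8/9)^t$. The language of quadratic systems that have a solution belongs to
$$\MIP[k,\,1-k\delta,\,2/2^k+k\delta].$$
\end{theorem}

\begin{proof}
Given $\Psi$, the verifier plays the following game.
\begin{enumerate}
\item Choose a uniform $f\in V_{2t}$, uniform bits $b_1,\dots,b_k$, and copies $N_1,\dots,N_k$ of the noise, all independently.
\item Send the polynomial $f+N_j+b_j$ to prover $j$, who returns a bit $y_j$.
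\item Accept if $y_1+b_1=y_2+b_2=\dots=y_k+b_k$ in $\F_2$.
\end{enumerate}
As $k$ and $t$ are constants, this takes polynomial time.

For completeness, the provers agree on a solution $a$ and evaluate their questions at $a$. Then $y_j+b_j=f(a)+N_j(a)$. By Lemma~\ref{lem:noise}, all $N_j(a)$ vanish with probability at least $1-k\delta$, and in that case the verifier accepts.

For soundness, suppose that $\Psi$ has no solution. Let $P_j:V_{2t}\to\{1,-1\}$ be the strategy of prover $j$, with the answer $y$ recorded as $(-1)^y$. The bias of $y_j+b_j$ given $f$ is
$$\beta_j(f)=\E_{N,b}\big[(-1)^bP_j(f+N+b)\big]
=\sum_{\lambda:\,\lambda(1)=1}\hat P_j(\lambda)\,\E_N\big[(-1)^{\lambda(N)}\big]\,(-1)^{\lambda(f)} .$$
Here we expanded $P_j$ and used that $\E_b[(-1)^{b+b\lambda(1)}]$ is $1$ if $\lambda(1)=1$ and $0$ otherwise. Parseval's identity and Lemma~\ref{lem:noise} give
$$\E_f[\beta_j(f)^2]\le\delta^2\sum_\lambda\hat P_j(\lambda)^2=\delta^2,$$
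and hence $\E_f|\beta_j(f)|\le\delta$.

Given $f$, the bits $y_j+b_j$ are independent, because the $j$th depends only on $N_j$ and $b_j$. The $j$th takes each of its two values with probability at most $(1+|\beta_j(f)|)/2$. Thus
$$\Pr[\text{accept}]\le2\,\E_f\prod_{j=1}^k\frac{1+|\beta_j(f)|}{2}
\le\frac{2}{2^k}+\sum_{j=1}^k\E_f|\beta_j(f)|\le\frac2{2^k}+k\delta .$$
For the middle inequality, replace the factors by $1/2$ one at a time. They all lie in $[0,1]$, so the $j$th replacement lowers the product by at most $|\beta_j(f)|/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L\in\AM$. Apply Fact~\ref{fact:am} with $\eta=\epsilon/2$, and choose $t$ so that $k\delta\le\epsilon/2$. On input $z$, the verifier picks $\rho$ and plays the game of Theorem~\ref{thm:game} on $\Psi_{z,\rho}$, attaching $\rho$ to every question. If $z\in L$, honest provers are rejected with probability at most $\eta+k\delta\le\epsilon$. If $z\notin L$, we apply the soundness bound separately to each $\rho$ for which $\Psi_{z,\rho}$ has no solution. Any provers are then accepted with probability at most $\eta+2/2^k+k\delta\le2/2^k+\epsilon$.
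\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The noise $N$ may involve all monomials of degree up to $2t$. Our argument therefore says nothing about linear equations in three variables, and it does not replace H{\aa}stad's theorem in applications that need short equations. The point is that Theorem~\ref{thm:main} is not such an application: a prover can evaluate a dense polynomial and still answer with one bit.

For a system in $n$ variables our questions have length $n^{O(\log(k/\epsilon))}$, and it would be interesting to find an equally simple game in which the exponent does not depend on $\epsilon$. Since a question is at least as long as the witness, the method also does not give the results of \cite{AHP13} on $\NEXP$. Nor does it address the question, raised there, of whether soundness error $2/2^k+\epsilon$ allows more than $\AM$.

\end{document}
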